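\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\height}{h}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title{Multiplicative dependence in a sumset by counting terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider two finitely generated subgroups $\Gamma$, $\Delta$ of $\bar\Q^\times$ with finite intersection. Bilu and Luca determined, up to a finite set, the multiplicatively dependent pairs of sums $x+y$ with $x\in\Gamma$ and $y\in\Delta$. We give a short proof of their theorem, in which the theory of superelliptic equations is replaced by the fact that $(1-X)^a$ has $a+1$ terms. The same argument gives a short proof of their classification of dependent triples under the weak $abc$-conjecture, with no use of primitive divisors.
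\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Two finitely generated subgroups $\Gamma$ and $\Delta$ of $\bar\Q^\times$ are said to be \textit{almost disjoint} when $\Gamma\cap\Delta$ is finite. Fix two such groups. Bilu and Luca~\cite{BL} ask when $m$ non-zero sums
$$
x_1+y_1,\ \ldots,\ x_m+y_m \qquad (x_k\in\Gamma,\quad y_k\in\Delta)
$$
satisfy a multiplicative relation. They answer this for $m=2$ and, conditionally, for $m=3$. The purpose of this article is to give simpler proofs of both results.

\subsection{Results}

The main theorem is \cite[Theorem~1.2]{BL}.

\begin{theorem}[Bilu, Luca]
\label{thtwo}
Let $\Gamma$ and $\Delta$ be almost disjoint. Only finitely many pairs $(x,y)\in\Gamma\times\Delta$ have a root of unity as their sum. Consider the quadruples $(x_1,x_2,y_1,y_2)\in\Gamma^2\times\Delta^2$ for which $x_1+y_1$ and $x_2+y_2$ are non-zero, are not roots of unity, and are multiplicatively dependent. For all but finitely many of them, $x_1/x_2=y_1/y_2$ is a root of unity.
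\end{theorem}

The first assertion is classical. The pairs it describes have to be set aside, because a sum like $3-2$ is multiplicatively dependent with every non-zero number. This is implicit in~\cite{BL}, where the proof takes both exponents of the relation to be non-zero.

The result for three sums is \cite[Theorem~1.5]{BL}.

\begin{theorem}[Bilu, Luca]
\label{ththree}
Let $\Gamma$ and $\Delta$ be almost disjoint, and contained in a number field $K$ satisfying the weak $abc$-conjecture (Conjecture~\ref{coabc}). Consider the triples of pairs $(x_k,y_k)\in\Gamma\times\Delta$ whose sums $x_k+y_k$ are non-zero, multiplicatively dependent, and pairwise multiplicatively independent. All but finitely many of them can be numbered so that one of the following is true.
\begin{enumerate}
\item
\label{isquares}
For some roots of unity $\xi_2,\xi_3\in\Gamma\cap(-\Delta)$ we have
$$
(x_2,y_2)=\xi_2\,(x_1,-y_1),\qquad (x_3,y_3)=\xi_3\,(x_1^2,-y_1^2).
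$$
\item
\label{iinverse}
We have $(x_3,y_3)=\xi\,(x_2^{-1},y_2^{-1})$ for some root of unity $\xi$, and $x_1+y_1$ is multiplicatively dependent with $x_2y_2$.
\end{enumerate}
\end{theorem}

In~\cite{BL} the first option is written in terms of $x=x_1$ and $y=-y_1$, with $-1\in\Delta$ tacitly assumed.

\subsection{Comparison with the original proofs}

The proof of Theorem~\ref{thtwo} in~\cite{BL} first shows that $\Gamma+\Delta$ contains only finitely many perfect powers. Baker's inequality bounds the exponent, and each remaining exponent is handled by the finiteness theorem for superelliptic equations over number fields. This leaves the relations with exponents $\pm1$, which are treated with the unit equation theorem of Evertse, van der Poorten and Schlickewei.

We observe that the unit equation theorem, which is needed in any case, handles all bounded exponents at once. A relation between two sums gives an equation
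$$
(1-u)^a=\gamma(1-t)^b
$$
in $S$-units $u,t,\gamma$. Once $a$ and $b$ are bounded, expand both sides. With finitely many exceptions the terms must cancel in pairs, one from each side, and so $a+1=b+1$. Thus superelliptic equations drop out, together with the theorem on perfect powers. We also have no need for Dirichlet's height estimate \cite[Subsection~3.1]{BL} or for a separate treatment of binary unit equations.

The saving is greater for Theorem~\ref{ththree}. Like Bilu and Luca, we combine the $abc$-conjecture with a gcd estimate of Corvaja and Zannier~\cite{CZ}. We use the version of that estimate which lists the exceptional subgroups, and then count terms again. This removes Schinzel's theorem on primitive divisors, the resultant computations and the six-term unit equation of \cite[Section~7]{BL}, as well as most of the case analysis.

The reduction to numbers $1-u$, and the way $abc$ is brought in, are taken from~\cite{BL}. The bound for the exponents is the argument of Schinzel and Tijdeman~\cite{ST}, also used in \cite[Proposition~4.3]{BL}. Pairing off the terms of a unit equation is a familiar device in the study of common values of linear recurrences; see Laurent~\cite{La} and Schlickewei and Schmidt~\cite{SS}. What is new here is its application to powers of the sums.

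Both theorems are non-effective. Bilu and Luca prove in addition an effective theorem on perfect powers, and they make Theorem~\ref{thtwo} effective for groups of rank~$1$. We do not reprove these supplements.

\subsection*{Plan of the paper}

Section~\ref{snot} fixes the notation. We bound the exponents in Section~\ref{sbaker}, compare the terms in Section~\ref{sunits}, and deduce Theorem~\ref{thtwo} in Section~\ref{stwo}. For that theorem, the polynomials $f$ and $g$ in Propositions~\ref{prexp} and~\ref{prkey} may be taken to be $1-X$. Sections~\ref{smod} and~\ref{sthree} concern Theorem~\ref{ththree} only.

\section{Notation and conventions}
\label{snot}

Throughout, $K$ is a number field of degree $d$, and $M_K$ is its set of places. The absolute values are normalized so that the product formula holds and the absolute logarithmic height of $\alpha\in K^\times$ is
$$
\height(\alpha)=\sum_{v\in M_K}\height_v(\alpha),\qquad \height_v(\alpha):=\max\{0,-\log|\alpha|_v\}.
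$$
Thus $|\alpha|_v=(\NN v)^{-\ord_v(\alpha)/d}$ for a finite prime $v$ of norm $\NN v$.

Let $S\subset M_K$ be a finite set containing the infinite places, $\OO_S$ the ring of $S$-integers, and $U:=\OO_S^\times$ its group of units, which is finitely generated. For $\alpha,\beta\in K^\times$ we write $\alpha\sim\beta$ when $\alpha/\beta\in U$. If $\alpha^n\sim\beta^n$ with $n\ne0$, then $\alpha\sim\beta$. The \textit{support} $\supp\alpha$ of a non-zero $\alpha\in\OO_S$ is the set of primes $v\notin S$ dividing $\alpha$. It is empty exactly when $\alpha\in U$.

For a polynomial $f=\sum f_iX^i$ and $u,\gamma\in K^\times$, the \textit{terms} of $\gamma f(u)$ are the numbers $\gamma f_iu^i$ with $f_i\ne0$, one for each such index $i$.

Finite exceptional sets never depend on the exponents of the multiplicative relation under discussion.

\section{Baker's inequality and perfect powers}
\label{sbaker}

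We need the following form of Baker's inequality. It follows from the estimates of Matveev~\cite{Ma} and Yu~\cite{Yu}; see \cite[Proposition~3.10]{BEG}.

\begin{theorem}
\label{thbaker}
Let $\alpha_1,\ldots,\alpha_r\in K^\times$, and let $b_1,\ldots,b_r$ be integers of absolute value at most $B$, where $B\ge3$. If $\alpha_1^{b_1}\cdots\alpha_r^{b_r}\ne1$, then for each $v\in M_K$
$$
\height_v\bigl(\alpha_1^{b_1}\cdots\alpha_r^{b_r}-1\bigr)\le C(K,r,v)\,(\log B)\prod_{i=1}^r\max\{\height(\alpha_i),1\}.
$$
\end{theorem}

\begin{proposition}
\label{prexp}
Let $f\in\Z[X]$ satisfy $f(0)=1$. Suppose that $f(u)\sim w^n$, where $u\in U$, $w\in K^\times\smallsetminus U$ and $n\ge1$. Then $n$ is bounded in terms of $K$, $S$ and~$f$.
\end{proposition}

\begin{proof}
The implied constants depend on $K$, $S$ and $f$, and we assume $n\ge3$. Fix generators $\eta_1,\ldots,\eta_r$ of $U$. After multiplying $w$ by a unit, we have
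$$
f(u)=\eta_1^{b_1}\cdots\eta_r^{b_r}w^n,\qquad 0\le b_i<n.
$$
Since $f(u)\in\OO_S$ and $w\notin U$, some prime outside $S$ divides $w$, and its $n$th power divides $f(u)$. Hence $f(u)\ne1$, $\height(w)\gg1$ and $\height(f(u))\gg n$. Therefore
$$
n\height(w)\le\height(f(u))+O(n)\ll\height(f(u))\ll\height(u)+1.
$$
As $f(0)=1$, we have $|f(u)-1|_v\ll|u|_v$ whenever $v\in S$ and $|u|_v<1$. Theorem~\ref{thbaker} now gives
$$
\height(u)=\sum_{v\in S}\height_v(u)\le\sum_{v\in S}\height_v\bigl(f(u)-1\bigr)+O(1)\ll\height(w)\log n.
$$
The two estimates together yield $n\ll\log n$.
\end{proof}

\section{Equations in multiplicative groups}
\label{sunits}

Call a vanishing sum \textit{minimal} if none of its proper non-empty subsums vanishes. Our second tool is the unit equation theorem~\cite{Ev,PS}.

\begin{theorem}[Evertse, van der Poorten, Schlickewei]
\label{thesp}
Let $\Lambda$ be a finitely generated subgroup of $K^\times$ and $N$ a positive integer. There is a finite set $R$ containing all the quotients $z_i/z_j$ for all minimal vanishing sums $z_1+\cdots+z_k=0$ with $k\le N$ and $z_1,\ldots,z_k\in\Lambda$.
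\end{theorem}

\subsection{Matching the terms}

\begin{lemma}
\label{lematch}
Let $f,g\in\Z[X]$ be non-zero. There is a finite set $E\subset U$ with the following property: if $f(u)=\gamma g(t)$ with $\gamma\in U$ and $u,t\in U\smallsetminus E$, then $f(u)$ and $\gamma g(t)$ have the same terms, up to order.
\end{lemma}

\begin{proof}
Let $\Lambda$ be generated by $U$ and the non-zero coefficients of $f$ and $g$, let $N$ be the number of these coefficients, and take $R$ from Theorem~\ref{thesp}. Split
$$
\sum_{f_i\ne0} f_iu^i-\sum_{g_j\ne0}\gamma g_jt^j=0
$$
into minimal vanishing subsums. If one of them contains two terms from the same side, then $(f_i/f_j)u^{i-j}\in R$ or $(g_i/g_j)t^{i-j}\in R$ for some $i\ne j$. This confines $u$ or $t$ to a finite set $E$. Otherwise, every subsum consists of exactly one term from each side.
\end{proof}

\begin{corollary}
\label{cosupp}
Let $g\in\Z[X]$ have at least two non-zero coefficients, and let $T$ be a finite set of primes. Only finitely many $t\in U$ satisfy $g(t)\ne0$ and $\supp g(t)\subset T$.
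\end{corollary}

\begin{proof}
After adding $T$ to $S$, we have $1=\gamma g(t)$ with a unit $\gamma$. The two sides have different numbers of terms, so Lemma~\ref{lematch}, with $f=1$ and $u=t$, gives $t\in E$.
\end{proof}

\subsection{Variable exponents}

\begin{proposition}
\label{prkey}
Let $f,g\in\Z[X]$ be non-constant, with $f(0)=g(0)=1$. Let $u,t,\gamma\in U$ satisfy $f(u)g(t)\ne0$ and
$$
f(u)^a=\gamma g(t)^b,
$$
where $a>0$ and $b\ne0$ are coprime integers. Then, for $(u,t)$ outside a finite set, $b$ is positive and the two sides, once expanded, have the same terms up to order.
\end{proposition}

\begin{proof}
We have $\supp f(u)=\supp g(t)$. By Corollary~\ref{cosupp}, each value of $u$ occurs with only finitely many $t$, and conversely. We are therefore free to discard finitely many values of $u$ and of $t$. By the same corollary, we may then assume that the common support is non-empty. This forces $b>0$.

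Choose integers $r,s$ with $ra+sb=1$, and put $w:=f(u)^sg(t)^r$. Then $f(u)\sim w^b$ and $g(t)\sim w^a$, and $w\notin U$. Proposition~\ref{prexp} bounds $a$ and $b$. It remains to apply Lemma~\ref{lematch} to the finitely many pairs of polynomials $(f^a,g^b)$.
\end{proof}

The next statement corresponds to \cite[Theorem~7.2]{BL}.

\begin{corollary}
\label{cotwo}
Let $u,t\in U\smallsetminus\{1\}$ satisfy $(1-u)^a\sim(1-t)^b$ with non-zero integers $a,b$. Then, for $(u,t)$ outside a finite set, $a=b$ and $t=u^{\pm1}$.
\end{corollary}

\begin{proof}
We may assume that $a>0$ and $\gcd(a,b)=1$. Apply Proposition~\ref{prkey} with $f=g=1-X$. Counting the terms gives $a+1=b+1$, so $a=b=1$. Comparing them gives $\{1,-u\}=\{\gamma,-\gamma t\}$. Either $\gamma=1$ and $t=u$, or $\gamma=-u$ and $t=u^{-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thtwo}}
\label{stwo}

Choose $K$ and $S$ so that $\Gamma,\Delta\subset U$. For a pair $(x_k,y_k)\in\Gamma\times\Delta$ with non-zero sum, put
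$$
u_k:=-x_k/y_k\in U\smallsetminus\{1\},\qquad s_k:=x_k+y_k=y_k(1-u_k)\sim1-u_k.
$$
Since $\Gamma\cap\Delta$ is finite, the homomorphisms $(x,y)\mapsto x/y$ and $(x,y)\mapsto xy$ on $\Gamma\times\Delta$ have finite kernels. So only finitely many pairs share a given $u_k$. Also, since $K$ contains finitely many roots of unity, $x_ky_k$ is a root of unity for only finitely many pairs.

If $s_k$ is a root of unity, then $1-u_k\in U$, and Corollary~\ref{cosupp} leaves finitely many $u_k$. This proves the first assertion.

Now let $s_1$ and $s_2$ be multiplicatively dependent and not roots of unity, so that $s_1^a=s_2^b$ with $ab\ne0$. By Corollary~\ref{cotwo}, apart from finitely many quadruples, $a=b$ and $u_2=u_1^{\pm1}$. If $u_2=u_1$, then $x_1/x_2=y_1/y_2$ lies in $\Gamma\cap\Delta$ and is a root of unity, as required. If $u_2=u_1^{-1}$, then $\xi:=x_1x_2=y_1y_2$ is a root of unity for the same reason, and
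\begin{equation}
\label{einverse}
(x_2,y_2)=\xi\,(x_1^{-1},y_1^{-1}),\qquad s_2=\frac{\xi s_1}{x_1y_1}.
\end{equation}
Then $s_1^a=s_2^a$ shows that $x_1y_1$ is a root of unity, which leaves finitely many quadruples. \qed

\section{Multiplicative dependence of three numbers modulo units}
\label{smod}

In this section we prove the analogue of Corollary~\ref{cotwo} for three numbers. It corresponds to \cite[Theorem~7.3]{BL}. We record the exponents in the conclusion, because this shortens the deduction of Theorem~\ref{ththree}.

\begin{theorem}
\label{thmod}
Assume Conjecture~\ref{coabc} for $K$. Let $u_1,u_2,u_3\in U\smallsetminus\{1\}$ satisfy $u_j\ne u_k^{\pm1}$ for $j\ne k$, and
\begin{equation}
\label{erel}
(1-u_1)^{m_1}(1-u_2)^{m_2}(1-u_3)^{m_3}\sim1
\end{equation}
with non-zero integers $m_1,m_2,m_3$. Then, for $(u_1,u_2,u_3)$ outside a finite set, we have after renumbering
$$
u_2=-u_1^{\pm1},\qquad u_3=u_1^{\pm2},\qquad m_1=m_2=-m_3,
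$$
where the two signs $\pm$ are independent.
\end{theorem}

\subsection{The $abc$-conjecture and the greatest common divisor}

For $\alpha\in K^\times$ put $\cond(\alpha):=d^{-1}\sum\log\NN v$, summed over the finite primes with $|\alpha|_v<1$. The hypothesis used in~\cite{BL} is the following.

\begin{conjecture}[weak $abc$ for $K$]
\label{coabc}
For some $\kappa>1$, every $\alpha\in K\smallsetminus\{0,1\}$ satisfies
$$
\height(\alpha)\le\kappa\bigl(\cond(\alpha)+\cond(\alpha^{-1})+\cond(\alpha-1)+1\bigr).
$$
\end{conjecture}

We assume it from now on. As in~\cite{BL}, for $u\in U\smallsetminus\{1\}$ we set
$$
T_u:=\supp(1-u),\qquad \Sigma_u:=d^{-1}\sum_{v\in T_u}\log\NN v.
$$
Then $T_{u^{-1}}=T_u$, and the conjecture gives
\begin{equation}
\label{eabc}
\height(u)\le\kappa\Sigma_u+O(1),
\end{equation}
where only the bounded term depends on $S$. We also use \cite[Proposition~2]{CZ}.

\begin{theorem}[Corvaja, Zannier]
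\label{thcz}
Let $\eps>0$. All but finitely many pairs $u,z\in U\smallsetminus\{1\}$ with
\begin{equation}
\label{egcd}
\sum_{v\in M_K}\min\{\height_v(1-u),\height_v(1-z)\}>\eps\max\{\height(u),\height(z)\}
\end{equation}
satisfy $u^p=z^q$ for some coprime integers $p,q$ with $|p|,|q|\le\eps^{-1}$.
\end{theorem}

\subsection{Nested supports}

It suffices to prove Theorem~\ref{thmod} for a larger $S$, so we assume that all positive integers $n\le3\kappa$ lie in $U$. Put $F_n:=1+X+\cdots+X^{n-1}$. For $2\le n\le3\kappa$ and $t\in U$ with $t^n\ne1$, the congruence $F_n(t)\equiv n\pmod{1-t}$ shows that we have a disjoint union
\begin{equation}
\label{edisjoint}
T_{t^n}=T_t\sqcup\supp F_n(t).
\end{equation}
By Corollary~\ref{cosupp}, it follows that
\begin{equation}
\label{estrict}
T_t\subsetneq T_{t^n}\quad\text{for all but finitely many such $t$.}
\end{equation}

\begin{lemma}
\label{lenested}
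Let $u,z\in U\smallsetminus\{1\}$ satisfy $z\ne u^{\pm1}$, $T_u\subset T_z$ and $\Sigma_u\ge\Sigma_z/2$. Then, for $(u,z)$ outside a finite set, $z=u^{\pm n}$ with $2\le n\le3\kappa$, and $T_u\ne T_z$.
\end{lemma}

\begin{proof}
Put $H:=\max\{\height(u),\height(z)\}$. By~\eqref{eabc} we have $H\le2\kappa\Sigma_u+O(1)$, so by Northcott's theorem we may assume that $\Sigma_u>H/(3\kappa)$. Since $T_u\subset T_z$, the left side of~\eqref{egcd} is at least $\Sigma_u$. By Theorem~\ref{thcz}, we may assume that $u^p=z^q$ with coprime $p,q$ of absolute value at most $3\kappa$. Neither is $0$, because $u,z\ne1$, and we take $q>0$.

Choose integers $r,s$ with $rq+sp=1$, and put $t:=u^rz^s$. Then $u=t^q$ and $z=t^p$. Modulo a prime of $T_u$ we have $u\equiv z\equiv1$, and hence $t\equiv1$. Thus $T_{t^q}\subset T_t$, and~\eqref{estrict} gives $q=1$ with finitely many exceptions. So $z=u^p$ with $|p|\ge2$, and a second application of~\eqref{estrict} gives $T_u\ne T_z$ with finitely many exceptions.
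\end{proof}

\subsection{Proof of Theorem~\ref{thmod}}

If one of the $u_k$ is fixed, add $T_{u_k}$ to $S$. Corollary~\ref{cotwo} then leaves finitely many values for the other two, since they are neither equal nor mutually inverse. We may therefore discard finitely many values of each $u_k$, and we do so below without further mention.

By Corollary~\ref{cosupp}, the sets $T_{u_k}$ are non-empty, so the $m_k$ do not all have the same sign. Renumbering, and inverting~\eqref{erel} if necessary, we assume that $m_1$, $m_2$ and $c:=-m_3$ are positive. Then $T_{u_3}=T_{u_1}\cup T_{u_2}$, and by symmetry we may assume that $\Sigma_{u_1}\ge\Sigma_{u_3}/2$. Lemma~\ref{lenested} gives $u_3=u_1^{\pm n}$ with $2\le n\le3\kappa$, and~\eqref{erel} becomes
$$
(1-u_2)^{m_2}\sim(1-u_1)^{c-m_1}F_n(u_1)^c.
$$
If $c\ne m_1$, then~\eqref{edisjoint} shows that $T_{u_2}=T_{u_3}$, which is excluded by Lemma~\ref{lenested} applied to $(u_2,u_3)$. Hence $c=m_1$. Writing $m_2/m_1=a/b$ with coprime positive integers $a,b$, we obtain
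$$
(1-u_2)^a=\gamma F_n(u_1)^b,\qquad\gamma\in U.
$$

By Proposition~\ref{prkey}, the two sides have the same terms. There are $a+1$ on the left and $b(n-1)+1$ on the right, so $b=1$ and $a=n-1$. Suppose that $a\ge2$. Then the terms $1$, $-au_2$, $\binom a2u_2^2$ are equal to $\gamma u_1^i$, $\gamma u_1^j$, $\gamma u_1^k$ for some $0\le i,j,k<n$, whence
$$
u_1^{i-2j+k}=\frac{a-1}{2a}.
$$
The right side is not $1$, so the exponent is non-zero, and this leaves finitely many $u_1$. Thus $a=1$, which means that $n=2$ and $m_1=m_2$. Finally, $\{1,-u_2\}=\{\gamma,\gamma u_1\}$ gives $u_2=-u_1^{\pm1}$. \qed

\section{Proof of Theorem~\ref{ththree}}
\label{sthree}

We use the notation of Section~\ref{stwo}, with the given field $K$. By hypothesis
\begin{equation}
\label{esums}
s_1^{m_1}s_2^{m_2}s_3^{m_3}=1,
\end{equation}
and pairwise independence makes every $m_k$ non-zero. It also makes the $u_k$ distinct, since $u_j=u_k$ would imply that $s_j/s_k=x_j/x_k=y_j/y_k$ is a root of unity.

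\subsection{Two of the $u_k$ are mutually inverse}

Say $u_3=u_2^{-1}$. As in~\eqref{einverse}, we have $(x_3,y_3)=\xi\,(x_2^{-1},y_2^{-1})$ and $s_3=\xi s_2/(x_2y_2)$ with a root of unity $\xi$. Relation~\eqref{esums} becomes
$$
s_1^{m_1}s_2^{m_2+m_3}=(\xi^{-1}x_2y_2)^{m_3}.
$$
Since $u_1\ne u_2^{\pm1}$, Corollary~\ref{cotwo} shows that $m_2+m_3=0$, apart from finitely many triples. Then $s_1$ and $x_2y_2$ are multiplicatively dependent, and option~\ref{iinverse} holds.

\subsection{No two of the $u_k$ are mutually inverse}

Now Theorem~\ref{thmod} applies. After discarding finitely many triples and renumbering, we have $u_2=-u_1^{\sigma}$ and $u_3=u_1^{2\tau}$ with $\sigma,\tau\in\{1,-1\}$, and~\eqref{esums} says that $s_1s_2/s_3$ is a root of unity. The first two relations mean that
$$
(x_2,y_2)=\xi_2\,(x_1^{\sigma},-y_1^{\sigma}),\qquad (x_3,y_3)=\xi_3\,(x_1^{2\tau},-y_1^{2\tau})
$$
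with $\xi_2,\xi_3\in\Gamma\cap(-\Delta)$. These are roots of unity, because their squares lie in $\Gamma\cap\Delta$. Substituting, we find
$$
\frac{s_1s_2}{s_3}=\pm\frac{\xi_2}{\xi_3}\,(x_1y_1)^{(1+\sigma)/2-\tau}.
$$
If the exponent is non-zero, then $x_1y_1$ is a root of unity, which leaves finitely many triples. The exponent vanishes only for $\sigma=\tau=1$, and this is option~\ref{isquares}. \qed

\end{document}
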